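# Black hole portals without a shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that black holes end on a signature-change boundary wrapped in a de Sitter core, and argued that a spacelike shell is probably needed to join this core to the Schwarzschild interior. We show that canonical, minimally coupled scalar fields can make the transition smoothly, and we determine how many are needed in the static, spherically symmetric setting. Six fields with a suitable potential give black holes that are arbitrarily close to Schwarzschild across the event horizon and to de Sitter across the inner horizon. Five fields do not, whatever the potential. If the event horizon need not be nearly Schwarzschild, the exact minimum for a regular black hole with positive central potential is four.

## I. Introduction and motivation

The singularity of a black hole (BH) is often expected to give way to a de Sitter core, an idea that goes back to Sakharov and Gliner [1]. Zhang [2] recently gave such cores a new role. In that proposal the inner horizon $\Sigma$ bounds a region of Euclidean signature, so that a BH mirrors a signature-changing big bang.

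Two ways of attaching the core are compared in [2]. The *stitched* solution joins it to the Schwarzschild interior across a spacelike shell, following [3]. The *blended* solution would let a scalar field interpolate smoothly between an approximately Schwarzschild event horizon and an approximately de Sitter $\Sigma$. A dynamical systems analysis indicated that blending fails and that a shell is likely required, although richer matter was suggested as a possible way of smoothing it.

For one field, the failure follows rigorously from older work. Gal'tsov and Lemos [4] excluded regular BHs for nonnegative potentials, and Bronnikov [5] excluded an inner horizon for every potential. Bronnikov and Shikin [6] extended this to any number of fields that depend on the radius alone. Fields may also depend on the angles without spoiling spherical symmetry, as in a global monopole [7]. Bronnikov, Meierovich and Podolyak [8] showed that such a triplet with a regular center still has at most one horizon if its amplitude is sub-Planckian or its potential is nonnegative.

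The regular BHs of General Relativity known to us therefore use other matter. Examples are phantom scalars [9] and nonlinear electrodynamics [10], where regularity conflicts with causality for theories with a weak-field expansion [11]. The construction closest to ours is Bahamonde's [12]. It uses a triplet of fixed norm, a non-canonical kinetic term and a three-form, and its fields are not smooth at the center.

Here we keep the matter canonical and give up both hypotheses of [8]. For static, spherically symmetric solutions, defined in Sec. III A, we prove the following.

**(A)** There is a constant $C$ such that, for every mass $M>0$ and Hubble rate $H\ge C/M$, six fields realize a smooth Schwarzschild to de Sitter blend to arbitrary accuracy. The solutions are smooth everywhere, center included, and have exactly two horizons, both nondegenerate. Their potentials are smooth and bounded below, with a strict local minimum at the asymptotic vacuum.

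**(B)** No blend is realized by five or fewer fields, nor by any number of singlets and triplets, whatever the potentials.

**(C)** Regular BHs with positive potential at the center exist with four fields, and not with fewer. In the four-field solutions the triplet amplitude need exceed the reduced Planck mass only by an arbitrarily small amount.

We also show that, in one fixed theory, the mass of a regular BH cannot vary along a smooth family of solutions.

## II. Stitched solution

We set $8\pi G=c=1$ and write the metric in a form that is regular across horizons,
$$ds^2=-f(r)\,dv^2+2\sigma(r)\,dv\,dr+r^2d\Omega^2,\qquad \sigma>0. \tag{1}$$
With $dt=dv-\sigma\,dr/f$ this becomes $-f\,dt^2+\sigma^2dr^2/f+r^2d\Omega^2$, and the horizons are the zeros of $f$. Using the areal radius costs no generality: the null energy condition makes $r$ concave in the affine coordinate $\int\sigma\,dr$, and asymptotic flatness then makes it strictly increasing.

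The Ricci tensor of (1) is
$$R_{ab}=V g_{ab}+K\,\partial_ar\,\partial_br+\Delta\,\gamma_{ab}, \tag{2}$$
where $\gamma$ is the metric of the unit sphere and
$$K=\frac{2\sigma'}{r\sigma},\qquad V=-\frac{1}{2\sigma r^2}\Big(\frac{r^2f'}{\sigma}\Big)',\qquad \Delta=1+\frac{Q'}{2\sigma},\qquad Q\equiv\frac{r^4}{\sigma}\Big(\frac{f}{r^2}\Big)'. \tag{3}$$
Where $f<0$, the quantity $\Delta/r^2$ is the excess of the tangential pressure over the pressure along the Killing direction. There $Q$ is proportional to the shear of the homogeneous slices.

We call a smooth metric (1) a *blend* if, for some radii $1/H<r_0<r_2<2M$,
$$\begin{aligned}&\sigma=\sigma_0,\quad &&f=\sigma_0^2(1-H^2r^2)\quad &&(r\le r_0),\\ &\sigma=1,\quad &&f=1-2M/r\quad &&(r\ge r_2),\end{aligned} \tag{4}$$
with $\sigma_0$ constant. The transition thus lies strictly between $\Sigma$ and the event horizon.

In the core $Q=-2\sigma_0r$ is negative, while $Q(r_2)=6M-2r_2$ is positive. The stitched solution has $r_0=r_2$, so $Q$ jumps and $\Delta$ contains a delta function. For a blend, Eq. (3) gives instead
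$$3M-r_2=\int_0^{r_2}\sigma(\Delta-1)\,dr. \tag{5}$$
The null energy condition implies $K\ge0$, hence $\sigma\le1$, and so
$$\max\Delta\ \ge\ 3M/r_2\ >\ 3/2. \tag{6}$$
The shell's job is therefore to supply an excess of tangential pressure. Nothing in (6) requires the layer to be thin.

## III. Blended solution

### A. Field equations

Consider $N$ real fields $\Phi$ with a smooth potential $\mathcal V$ and Lagrangian
$$\mathcal L=\tfrac12R-\tfrac12\nabla_a\Phi\cdot\nabla^a\Phi-\mathcal V(\Phi).$$
The field equations are $R_{ab}=\partial_a\Phi\cdot\partial_b\Phi+\mathcal Vg_{ab}$ and $\Box\Phi=\partial\mathcal V/\partial\Phi$. This matter is free of ghosts, propagates on the light cone and obeys the null energy condition. De Sitter space has $\mathcal V=3H^2$.

Static spherical symmetry has its usual meaning. The metric is (1), $\Phi$ is independent of $v$, and spatial rotations act on $\Phi$ through an orthogonal representation of $SO(3)$ that preserves $\mathcal V$.

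Decompose this representation into irreducible ones, of dimensions $2\ell_j+1$. In each, the vectors fixed by the rotations about a direction $n$ form a line. The corresponding component of $\Phi$ is therefore $\phi_j(r)\mathbf Y_{\ell_j}(n)$, where $\mathbf Y_\ell$ is the vector of real spherical harmonics, normalized so that
$$|\mathbf Y_\ell|=1,\qquad \partial_a\mathbf Y_\ell\cdot\partial_b\mathbf Y_\ell=\lambda\gamma_{ab},\qquad \lambda=\tfrac12\ell(\ell+1).$$
Singlets, triplets and quintets have $\ell=0,1,2$. Multiplets of general $\ell$ were used in collapse studies in [13].

By (2), Einstein's equations are equivalent to
$$K=|\phi'|^2,\qquad \Delta=\sum_j\lambda_j\phi_j^2,\qquad V=\mathcal V(\Phi). \tag{7}$$
Regarding $V$ and $\Delta$ as functions of $\phi$, the scalar equations give
$$\big(r^2f\phi_j'/\sigma\big)'=\sigma\,\partial_{\phi_j}(r^2V+\Delta). \tag{8}$$

All our solutions are asymptotically flat: $f,\sigma\to1$, and $\Phi$ tends to a point where $\mathcal V=0$. A *regular BH* is a solution that is smooth at $r=0$ and has $f<0$ somewhere.

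No solution is exactly a blend. Its fields would be constant for $r\ge r_2$, and uniqueness for the radial equations would continue the Schwarzschild metric all the way inward. As in [2], we therefore ask for approximate blends. We say that $N$ fields *realize* a blend if there is a sequence of solutions, each with its own potential, whose $f$ and $\sigma$ converge to those of the blend. The convergence is to be uniform, with two derivatives, on $r\ge r_c$ for some $r_c<1/H$. The definition asks nothing of the center, which the proposal of [2] discards.

### B. Reconstructing the potential

Take a singlet $\psi$ and one multiplet $\chi=h\mathbf Y_\ell$ with $\ell\ge1$, so that $N=2\ell+2$. Following the inverse method of [6], we prescribe the profiles and read off the potential.

Let $x=(1+r^2)^{-1/2}$. A function is smooth on $0\le x\le1$ precisely when it is smooth for $r>0$, smooth in $r^2$ near the center, and smooth in $z=1/r$ near infinity. Below, $O(r^n)$ means $r^n$ times a smooth function of $r^2$, and $O(z^n)$ means $z^n$ times a smooth function of $z$.

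Choose $\psi$ and $p$ smooth in $x$, with $\psi=0$ at $x=0$, and put $h=r^\ell x^{2\ell+3}p$. With $K=\psi'^2+h'^2$ and $\Delta=\lambda h^2$, the first two of Eqs. (7) are solved by
$$\sigma=\exp\Big(-\tfrac12\int_r^\infty sK\,ds\Big),\qquad Q=2\int_0^r\sigma(\Delta-1)\,ds,\qquad f=-r^2\int_r^\infty\frac{\sigma Q}{s^4}\,ds. \tag{9}$$

At the center let $K_0=K(0)=h'(0)^2$, which vanishes unless $\ell=1$. For every $\ell$ we have $\Delta=K_0r^2+O(r^4)$, and so
$$\sigma=\sigma_0\big(1+\tfrac14K_0r^2\big)+O(r^4),\qquad Q=-2\sigma_0r\big(1-\tfrac14K_0r^2\big)+O(r^5).$$
The cubic terms cancel in $\sigma Q=-2\sigma_0^2r+O(r^5)$. No logarithm therefore arises in (9), and $f=\sigma_0^2+O(r^2)$. Since $\sigma^2/f=1+O(r^2)$, the static form of the metric is smooth in Cartesian coordinates. So is $\chi$, because $r^\ell\mathbf Y_\ell$ is a polynomial.

At infinity, $\sigma=1+O(z^2)$ and $h=O(z^{\ell+3})$. Hence $Q=-2r+6M+O(z)$ and $f=1-2Mz+O(z^2)$, where
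$$3M=\int_0^\infty(1-\sigma+\sigma\Delta)\,dr. \tag{10}$$
This mass is positive unless the profiles vanish. We conclude that $\sigma$ and $f$ are smooth in $x$. The same expansions show that they are jointly smooth in any parameters on which $\psi$ and $p$ depend smoothly.

Now assume in addition that
$$p>0,\qquad d\psi/dx>0\qquad(0\le x\le1). \tag{11}$$
Define $V$ by (3), and set
$$w=h^2,\qquad P=\frac{1}{\sigma r^2h}\Big(\frac{r^2fh'}{\sigma}\Big)'-\frac{2\lambda}{r^2},$$
so that $\Box\chi=P\chi$. All three functions are smooth in $x$. At the center the poles of $P$ cancel, because $2\lambda=\ell(\ell+1)$ and $f/\sigma^2=1+O(r^2)$. At infinity $V=O(z^4)$ and $P=(4\ell+6)z^2+O(z^3)$.

By (11), $V$, $w$ and $P$ are smooth functions of $\psi$ on a closed interval. Extend them smoothly, with compact support, to all real $\psi$, and define
$$\mathcal V(\psi,\chi)=V(\psi)+\tfrac12P(\psi)\big(|\chi|^2-w(\psi)\big)+\big(|\chi|^2-w(\psi)\big)^2. \tag{12}$$
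This potential is smooth, rotation invariant and bounded below. It is quartic in $\chi$ with a $\psi$-dependent mass, as in hybrid inflation [14].

On our configuration $\mathcal V=V$ and $\partial\mathcal V/\partial\chi=P\chi$, so Einstein's equations and the $\chi$ equation hold. The Bianchi identity then gives $(\Box\psi-\partial_\psi\mathcal V)\psi'=0$. Since $\psi'\ne0$ for $r>0$, the $\psi$ equation holds as well. Thus every pair of profiles obeying (11) yields an exact, globally smooth, asymptotically flat solution.

### C. Boundaries and horizons

We first find profiles for which (9) is exactly a blend, and then perturb them so that (11) holds.

Fix $0<r_0<r_1<r_2$. Let $h_*\ge0$ be smooth and supported in $[r_0,r_2]$. We require that $\Delta=\lambda h_*^2$ exceed 1 on a single open interval containing $r_1$, and be less than 1 outside its closure. Let $\psi_*=k\,u(r)$ with $k>0$, where $u$ is smooth, $u'<0$ on $(r_0,r_1)$, $u'=0$ elsewhere, and $u(\infty)=0$.

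Write $y=f/r^2$. Equations (9) give the two forms in (4), with
$$H^2=r_0^{-2}-y(r_0)/\sigma_0^2. \tag{13}$$

Now let $k\to\infty$. On $r\ge r_1$ the function $\sigma$ does not depend on $k$, while on $r<r_1$ it tends to zero. By dominated convergence,
$$3M\to r_2+I,\qquad y(r_0)\to\bar y=-\int_{r_1}^\infty\frac{\sigma\bar Q}{s^4}\,ds, \tag{14}$$
where
$$\bar Q(r)=2\int_{r_1}^r\sigma(\Delta-1)\,ds,\qquad I=\tfrac12\bar Q(r_2).$$

Suppose that $\bar y<0$. Then (13) shows that $Hr_0>1$ for large $k$, and that $H\to\infty$. Moreover, $f$ has exactly two zeros, both simple. To see this, note that $Q$ starts at zero, decreases, increases and then decreases. It has at most two positive zeros, so $y$ has at most two critical points. But $y$ falls from $+\infty$ to negative values and approaches zero from above at infinity. Its critical points are therefore one negative minimum and one positive maximum, which proves the claim.

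A sufficient condition for a blend is
$$I>r_2/2. \tag{15}$$
It makes the limiting mass $\bar M$ satisfy $2\bar M>r_2$. It also gives $\bar Q\ge0$ on $[r_1,r_2]$, because $\bar Q$ rises from zero and then falls to $2I>0$. Hence $\bar y\le(1-2\bar M/r_2)/r_2^2<0$.

A quintet, for which $\lambda=3$, meets this condition. Take $r_0=e^{-4}$, $r_1=e^{-3}$, $r_2=1$, and $h_*=-\ln r$ on $[r_1,1]$. Continue $h_*$ smoothly and monotonically to zero on $[r_0,r_1]$, with $\Delta$ crossing 1 once. On $[r_1,1]$ we have $\sigma=r^{1/2}$, so with $s=-\ln r$,
$$I=\int_0^3(3s^2-1)e^{-3s/2}\,ds=\frac{10-244\,e^{-9/2}}{9}>\frac23. \tag{16}$$
Rounding off the corner of $h_*$ at $r=1$, monotonically and with bounded slope, changes $I$ arbitrarily little. We thus obtain a blend for every large $k$. Its transition layer spans four e-folds in radius, independently of $k$.

The product $HM$ is continuous in $k$ and tends to infinity, so it takes every value above some constant $C$. The scaling $g\to L^2g$, $\mathcal V\to\mathcal V/L^2$ preserves both the field equations and $HM$, and lets us choose $M$ freely.

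It remains to perturb the profiles. For small $\epsilon>0$ set
$$h=h_*+\epsilon\,r^\ell x^{2\ell+3},\qquad \psi=\psi_*+\epsilon\big(x+\tfrac12ax^2+\tfrac13bx^3\big). \tag{17}$$
For $a,b>0$ these obey (11), so they give exact solutions. As $\epsilon\to0$, the functions $f$ and $\sigma$ converge to the unperturbed ones with all derivatives on $0\le x\le1$. The two simple zeros of $f$ persist, and no others appear.

We use $a$ and $b$ to make the vacuum a minimum. Let $M_*$ be the unperturbed mass, and take $b=4M_*^2+2$. At $\epsilon=0$ the mass does not depend on $a$, so the implicit function theorem gives a solution $a(\epsilon)\to2M_*$ of $a=2M(\epsilon,a)$. Near infinity,
$$\psi_z=\epsilon\big[1+az+(b-\tfrac32)z^2+O(z^3)\big],\qquad f/\sigma=1-2Mz+f_2z^2+O(z^3),$$
with $f_2\to0$ as $\epsilon\to0$. Therefore
$$\Box\psi=\frac{z^4}{\sigma}\Big(\frac{f\psi_z}{\sigma}\Big)_z=2\epsilon\beta z^5+O(z^6),\qquad \beta=b-\tfrac32-2Ma+f_2\to\tfrac12.$$
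The scalar equations give $V_z=\psi_z\Box\psi+Phh_z$, and the last term is $O(z^9)$. Near $\psi=0$ we thus have $V\simeq c_1\psi^6$, $P\simeq c_2\psi^2$ and $w=O(\psi^8)$, with $c_1,c_2>0$. By (12), the origin is a strict local minimum of $\mathcal V$. This proves (A).

The bound (6) is sharp for large multiplets. Fix a profile $\Delta$ with maximum just above $3/2$ and with $\int_{r_1}^{r_2}(\Delta-1)\,dr>r_2/2$, and put $h_*=\sqrt{\Delta/\lambda}$. As $\ell\to\infty$ we have $\sigma\to1$ on $[r_1,r_2]$, so (15) holds. The amplitude $|\chi|$ is then far below the Planck mass.

### D. Fewer fields

Equation (16) reflects a competition. A growing multiplet raises $\Delta$, but its kinetic energy lowers $\sigma$ and so weakens its effect on $Q$. A quintet wins this competition, and we now show that triplets lose it.

Suppose that only singlets and triplets are present, in any number. Then $q=\sqrt\Delta$ is the norm of the vector of triplet amplitudes. It is locally Lipschitz, with $q'^2\le K$ almost everywhere. We use a verification function, as in optimal control,
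$$F(q)=q^2+\tfrac23q+\tfrac13.$$
Since $F_q^2=4F-\tfrac89$, for $q\ge0$ we find
$$F-\frac{F_q^2}{2F}-(q^2-1)=\frac{2}{9F}\big[2q^3+(q-1)^2(q+1)\big]\ge0.$$
Using $\sigma'=\tfrac12r\sigma K$ and completing the square in $rq'$, we obtain
$$(r\sigma F)'\ \ge\ \sigma\big[F+F_q\,rq'+\tfrac12F\,(rq')^2\big]\ \ge\ \sigma\Big(F-\frac{F_q^2}{2F}\Big)\ \ge\ \tfrac12Q'. \tag{18}$$

Let $r_+$ be the event horizon, and suppose that there is another horizon inside it. By Rolle's theorem applied to $f/r^2$, the function $Q$ vanishes somewhere between them. Also $Q(r_+)=2\kappa r_+^2$, where $\kappa=f'/2\sigma$ is the surface gravity at $r_+$. Integrating (18) from the zero of $Q$ to $r_+$, and using $\sigma\le1$, gives
$$\kappa r_+<\tfrac13+\tfrac23q_++q_+^2,\qquad q_+\equiv q(r_+). \tag{19}$$
This holds for every potential. A sequence realizing a blend would have two horizons, with $\kappa r_+\to\tfrac12$ and $q_+\to0$. That contradicts (19).

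For $N\le5$, the only remaining case is a lone quintet, $\Phi=h\mathbf Y_2$. Then $V$ is a function of $h$ alone, and asymptotic flatness makes it vanish at $h=0$.

Suppose that a sequence $h_n$ realizes a blend, and put $a_n=h_n(1/H)$. Then $a_n\to0$, while the potential at $h=a_n$ tends to $3H^2$. Let $t_n$ be the first zero of $h_n$ beyond $1/H$, or $\infty$ if there is none. Let $s_n<t_n$ be the last radius before it at which $h_n=a_n$. Between these two radii, $|h_n|\le|a_n|$.

Pass to a subsequence with $s_n\to s$ and $t_n\to t\le\infty$. By uniform convergence of $V$, the blend has $V(s)=3H^2$ and $V(t)=0$, so $s<t$. On $(s,t)$ it has $\Delta=0$. It also has $K=0$ there, since $h_n'^2\to K$ and a positive value would force $h_n$ to change by a fixed amount. By (3), the metric on $(s,t)$ is then Schwarzschild–de Sitter with constant $V$. This is a contradiction, and (B) follows.

A triplet does suffice if the event horizon need not be nearly Schwarzschild. Fix any $\ell\ge1$ and $\delta>0$. In Sec. III C take $r_2=2$, $r_0=r_1/2$, and $\Delta=1+\delta/2$ on $[r_1,1]$. Let $h_*$ be monotone on either side of this interval, and independent of $r_1$ on $[1,2]$.

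On $[r_1,1]$, $\sigma$ equals a constant $\sigma_1$ that does not depend on $r_1$, and $\bar Q=\delta\sigma_1(r-r_1)$. For $r\ge1$ we have $\bar Q\ge-2r$. Hence
$$\bar y\le1-\delta\sigma_1^2\int_{r_1}^1\frac{s-r_1}{s^4}\,ds,$$
which is negative for small $r_1$. The perturbation (17) now gives regular BHs with $2\ell+2$ fields and two simple horizons. They have $\max\Delta<1+\delta$ and a core arbitrarily close to de Sitter. For $\ell=1$ there are four fields, and $\Delta=|\chi|^2$.

The converse starts from the arguments of [8]. At a regular center, $Q=r^2f'=0$. If $\Delta\le1$ everywhere, then $Q\le0$, so $f/r^2$ decreases to zero and is never negative. If $V\ge0$ everywhere, then (3) gives $f'\le0$, so $f\ge1$. Every regular BH therefore has $\max\Delta>1$, and has $V<0$ somewhere. Our solutions show that the first threshold is sharp.

For $N\le3$, the condition $\max\Delta>1$ leaves only a lone triplet. It vanishes both at the center and at infinity, so the central potential is zero. This proves (C).

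### E. Range of masses

So far the potential has depended on the BH. We now fix it, and consider a smooth one-parameter family of solutions. A dot denotes the parameter derivative at fixed $r$. Put $\mu=f/\sigma^2=1-2m/r$. Equations (3) and (7) give
$$2m'=\tfrac12r^2\mu|\phi'|^2+\Delta+r^2V.$$
Differentiating along the family, and using (8) and $\sigma'=\tfrac12r\sigma|\phi'|^2$, we obtain
$$\Big[\sigma\big(\dot m-\tfrac12r^2\mu\,\phi'\cdot\dot\phi\big)\Big]'=0. \tag{20}$$
This is the identity behind the first law for hairy BHs [15], and it remains valid through both horizons.

Assume that $\dot m\to\dot M$ and $r^2\phi'\cdot\dot\phi\to0$ at infinity. This holds for solutions that approach one vacuum with smooth expansions in $1/r$. The bracket in (20) then equals $\dot M$. At a regular center it vanishes, so $\dot M=0$. Regularity restricts the mass similarly in nonlinear electrodynamics [16], and the three-form of [12] was introduced to avoid such a restriction.

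If the solutions are instead cut off at a nondegenerate inner horizon $r_-$, we differentiate $2m(r_-)=r_-$ and find
$$\dot M=\tfrac12\sigma\,(1-\Delta-r^2V)\big|_{r_-}\,\dot r_-. \tag{21}$$
For the de Sitter values $\Delta=0$ and $r_-^2V=3$, this gives $|\dot M|\le|\dot r_-|$. In particular, a smooth family with a common inner horizon radius has a single mass.

## IV. Conclusion

The Schwarzschild interior can be joined to a de Sitter core without a shell, using only canonical scalar fields. Any such transition needs the excess of tangential pressure in (6). Singlets cannot supply it, and triplets cannot build it up quickly enough behind a Schwarzschild horizon. A quintet accompanied by one singlet can, which makes six the minimum number of fields.

The result has clear limits. The potentials are reconstructed, and depend on $M$, $H$ and the accuracy sought. They must be negative somewhere, so the asymptotic vacuum is only a local minimum. We have not proved stability, and we expect mass inflation [17] at $\Sigma$. We have supplied the Lorentzian geometry that [2] calls for, but not its Euclidean continuation.

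For the portal scenario, Eq. (21) identifies a different difficulty from the one raised in [2]. An individual BH can be blended smoothly, but one scalar theory cannot give a smooth static family of different masses the same core radius. Spin adds angular momentum terms to the first law, so rotating solutions are the natural place to look for a way around this.
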